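# Surface orientations that stimulate the martensitic transformation in TiNi-type alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of a free surface of a B2 alloy to the martensitic shuffle is analyzed for all Miller indices. A linear coupling is possible only when $h+k+l$ is even. The surface-energy splitting it produces is at most $C/\sqrt{h^2+k^2+l^2}$, with relaxation included. For second-neighbor pair forces the splitting is found in closed form, and the condition for (110) to be the optimal surface is obtained. We then treat any finite-range many-body free energy with a soft shuffle mode and a negative quartic term. We prove that, for almost all surface forces, an even surface destroys the relaxed austenite strictly above the bulk instability temperature, however stiff the surface is. For weak forces the shift has an explicit lower bound. Sufficiently stiff odd surfaces remain stable down to the bulk limit.

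---

Shape memory in TiNi and TiPd results from a martensitic transformation (MT) of the cubic B2 phase into B19′ or B19. Kulkova *et al.* [1] calculated the surface electronic structure of these phases. They noticed that relaxation of B2 (110) partly reproduces the martensitic displacements. They concluded that this surface is the most favorable for martensitic reconstruction and suggested that its relaxation stimulates the MT. That evidence concerns two parent orientations at zero temperature. Later first-principles [2,3] and molecular-dynamics [4] studies compare a small number of faces. We know of no result that covers every orientation, or that proves relaxation alone can destabilize the austenite. In this paper we obtain both.

Several ideas used here are known. Schmid [5] and Drewitz *et al.* [6] showed that surface orientation can generate a field conjugate to *chemical* order in bcc alloys. There the coupled surfaces have $h+k+l$ odd, the opposite of the rule found below. Surface spinodals and surface-induced transformations are familiar in continuum Landau theory [7–9], where the boundary energy is postulated. Clapp [10] proposed that martensite starts at locally soft regions. Oscillatory relaxation has been simulated [11] and related to complex phonon wave vectors [12]. Binder, Luskin and Ortner [13] proved its exponential decay in a chain with a strictly stable bulk. What is new here is the orientation law for the shuffle, and an atomistic theorem at the point where bulk stability is lost, with no restriction on the strength of the surface forces.

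We take the B2 lattice constant as the unit of length. Ti occupies $\mathbb Z^3$, and Me = Ni or Pd occupies $\mathbb Z^3+(\frac12,\frac12,\frac12)$. The crystal fills $N\cdot x\le0$, where $N=(h,k,l)$ has coprime entries. The surface cell has area $|N|$. We call a surface *even* or *odd* according to the parity of $h+k+l$. An even surface has exactly two odd indices, and each layer $j=-N\cdot x=0,1,2,\dots$ contains one Ti and one Me atom per cell. Energies are sums of smooth site terms of finite range with the symmetry of the lattice.

One martensite variant is given by

$$
x\mapsto\Lambda x+s(x),\qquad s(x)=(-1)^{x_1-x_2}\,\mathbf c_\alpha ,\qquad \alpha={\rm Ti,\ Me}. \tag{1}
$$

In B19′ the deformation $\Lambda$ commutes with the mirror $x_1\leftrightarrow x_2$, and the vectors $\mathbf c_\alpha$ lie in the mirror plane. In B19, moreover, $\mathbf c_\alpha=c_\alpha(1,1,0)$ and $\Lambda$ has principal axes $[110]$, $[1\bar10]$, $[001]$. The other variants follow by cubic symmetry.

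The shuffles $s$ and $-s$ are the two antiphase domains. Let $\gamma(s)$ be the surface energy per unit parent area at fixed $\Lambda$. We measure the field that the surface exerts on the shuffle by

$$
\sigma(N)=\gamma(-s)-\gamma(s).
$$

When relaxation is included, $\gamma$ is the infimum, assumed finite, over surface-periodic displacements of finite depth that move each atom by at most a fixed small distance.

For pair forces in B19, write the energy of the bond from a site $x$ of species $\alpha$ to $x+b$ as a part even in $s$ plus $(-1)^{x_1-x_2}o_\alpha(b)$. Put

$$
o_1=o_{\rm Ti}(\tfrac12,\tfrac12,\tfrac12),\qquad o_{\rm Ti}=o_{\rm Ti}(1,0,0),\qquad o_{\rm Me}=o_{\rm Me}(1,0,0).
$$

**Theorem 1.**

*(a) Unless $h,k$ are odd and $l$ is even, the surface energy, the work function and the density of states (DOS) of every layer are unchanged by $s\to-s$. The same holds for $N=(1,-1,0)$. On an odd surface it holds for every variant.*

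*(b) With relaxation included, $|\sigma(N)|\le C/|N|$, where $C$ is independent of $N$.*

*(c) Consider unrelaxed B19 with arbitrary first- and second-neighbor pair potentials. For $h,k$ odd, $l$ even and $\nu=(-1)^{(h+k+l)/2}$,*

$$
|N|\sigma=(1-\nu)\,o_1\big[\operatorname{sgn}(h+k+l)+\operatorname{sgn}(h+k-l)\big]+(o_{\rm Ti}+\nu o_{\rm Me})(\operatorname{sgn}h+\operatorname{sgn}k). \tag{2}
$$

*Proof.* (a) A lattice translation $R$ multiplies $s$ by $(-1)^{R_1-R_2}$. Since $N$ is primitive, the translations parallel to the surface, reduced modulo 2, fill the plane orthogonal to $N$ modulo 2. One of them therefore reverses $s$, unless $N\equiv(1,1,0)\pmod 2$. It maps each layer onto itself, so the two crystals are congruent layer by layer.

For other variants, $(1,1,0)$ is replaced by one of its permutations, and none of these has odd sum. For $N=(1,-1,0)$, use the rotation $x\mapsto(-x_2,-x_1,-x_3)$. It preserves each layer, commutes with $\Lambda$ and reverses $s$.

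(b) By (a), we may take $N\equiv(1,1,0)\pmod2$. Let $G_n$ be the relaxed excess energy per cell of the crystal formed by the layers $j\ge n$, with shuffle $s$. Translation by one layer reverses $s$, so $|N|\sigma=G_1-G_0$.

Deleting the top layer turns an admissible configuration for $G_0$ into one for $G_1$. Adding an unrelaxed layer does the converse. Each operation involves two atoms per cell, and so changes a bounded number of bounded site energies, whatever $N$ is. Hence $|G_1-G_0|\le C$.

(c) The excess energy is minus one half of the energy of the cut bonds. A bond $b$ with $N\cdot b>0$ is cut for the atoms in layers $0,\dots,N\cdot b-1$. In layer $j$ we have $(-1)^{x_1-x_2}=\nu_\alpha(-1)^j$, with $\nu_{\rm Ti}=1$ and $\nu_{\rm Me}=\nu$. Summing the alternating signs gives, for pair forces of any finite range,

$$
|N|\sigma=\sum_\alpha\nu_\alpha\sum_{b:\ N\cdot b>0\ \rm odd}o_\alpha(b). \tag{3}
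$$

By the mirror symmetries, $o_\alpha(b)$ is even under $b_1\leftrightarrow b_2$ and under $b_3\to-b_3$. It is odd under $(b_1,b_2)\to(-b_2,-b_1)$. Among first and second neighbors, only $\pm(\frac12,\frac12,\pm\frac12)$, $\pm(1,0,0)$ and $\pm(0,1,0)$ survive.

For the first-neighbor bonds in this list, $N\cdot b$ is odd exactly when $\nu=-1$. Reading such a bond from its other end gives $o_{\rm Me}(b)=-o_{\rm Ti}(b)$. Substitution in (3) yields (2). ∎

In our axes, the martensite surfaces (100), (001) and (010) of Ref. [1] come from B2 (001), $(1\bar10)$ and (110), respectively. Only the last can have a DOS change linear in the shuffle, although the homogeneous strain affects all three. This agrees with the finding of Ref. [1] that the Fermi-level DOS drops sharply on (010), while the strongly distorted (001) changes little.

Part (b) shows that only finitely many orientations can compete with any surface that has $\sigma\ne0$. Part (c) identifies them. Put $P=4o_1$, $U=2(o_{\rm Ti}-o_{\rm Me})$ and $V=2(o_{\rm Ti}+o_{\rm Me})$. The nonzero cases of (2) are as follows.

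| Class of surface | Shortest $N$ | Largest $\lvert\sigma\rvert$ |
|---|---|---|
| $\nu=-1,\ hk>0,\ \lvert h+k\rvert>\lvert l\rvert$ | $(110)$ | $\lvert P+U\rvert/\sqrt2$ |
| $\nu=+1,\ hk>0$ | $(112)$ | $\lvert V\rvert/\sqrt6$ |
| $\nu=-1,\ hk<0,\ \lvert h+k\rvert>\lvert l\rvert$ | $(3\bar10)$ | $\lvert P\rvert/\sqrt{10}$ |
| $\nu=-1,\ hk>0,\ \lvert h+k\rvert<\lvert l\rvert$ | $(114)$ | $\lvert U\rvert/\sqrt{18}$ |

Thus (110) is optimal among all surfaces exactly when its entry is the largest of these four.

The criterion is transparent to first order in the shuffle at $\Lambda=1$. Let $\tau_1,\tau_{\rm Ti},\tau_{\rm Me}$ be the tensions of the Ti–Me, Ti–Ti and Me–Me bonds. Then

$$
o_1=2\tau_1(c_{\rm Me}-c_{\rm Ti})/\sqrt3,\qquad o_\alpha=-2\tau_\alpha c_\alpha .
$$

Zero pressure requires $4\tau_1/\sqrt3=-(\tau_{\rm Ti}+\tau_{\rm Me})$. Therefore

$$
P+U=-2(\tau_{\rm Ti}-\tau_{\rm Me})(c_{\rm Ti}+c_{\rm Me}),\qquad V=-4(\tau_{\rm Ti}c_{\rm Ti}+\tau_{\rm Me}c_{\rm Me}). \tag{4}
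$$

The (110) field is the product of the tension contrast and the rumpling amplitude.

Suppose the two second-neighbor tensions have opposite signs and $1/6\le c_{\rm Ti}/c_{\rm Me}\le6$. In units of $|\tau_{\rm Ti}-\tau_{\rm Me}|\,|c_{\rm Ti}+c_{\rm Me}|$, the (110) entry is $\sqrt2$. The other three are at most $24/(7\sqrt6)$, $2/\sqrt{10}$ and $4/\sqrt{18}$, all smaller. This establishes the preference proposed in Ref. [1] against every orientation. The preference is not universal, however. For equal tensions and equal amplitudes, $P=U=0$, and (112) is optimal.

We now turn to the stability of the austenite. The $M_5^-$ doublet, which contains the B19 shuffle, is unstable in first-principles calculations for both alloys at zero temperature [14,15]. We regard the energy as a free energy of the mean atomic positions, and make two assumptions on the bulk.

**(A1)** The energy depends smoothly on the stiffness $t$ of this doublet, which is proportional to $T-T_c$. Here $T_c$ is the bulk soft-mode temperature. Displacements are measured from the stress-free B2 lattice.

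**(A2)** At $t=0$ the elastic constants are positive definite. The only zero-frequency modes are the translations and the doublets at the three $M$ points. The squared frequencies of the latter grow quadratically in every direction away from $M$.

Call a displacement *planar* if it has the periodicity of the surface cell. On an even surface it is described by

$$
y_j=\big(u^{\rm Ti}_{j+1}-u^{\rm Ti}_j,\ u^{\rm Me}_j-u^{\rm Ti}_j\big).
$$

One may keep all six components, or only those that respect the mirror planes of the surface. Let $d$ be the number kept, and let $p\in\{1,2\}$ be the number of soft modes among them. The symmetric choice on (110) has $d=2$ and $p=1$, and the soft mode is a rumpling that alternates from layer to layer.

The free energy per cell is

$$
F=\sum_{j\ge0}W(y_j,\dots,y_{j+r})+S(y_0,\dots,y_r)-\sum_{j<J+r}f_j\cdot y_j . \tag{5}
$$

Here $W$ is the bulk term, $S$ is an arbitrary smooth surface term, and $J\ge1$ is a chosen depth. The $f_j$ are forces in the surface region, displayed separately so that they can be varied.

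For $y=O(m)$ and $t=O(m^2)$, the bulk equilibrium equation is

$$
L_0y+tL_1y+\Phi_2(y,y)+\Phi_3(y,y,y)+O(m^4)=0, \tag{6}
$$

with symmetric multilinear maps $\Phi_2,\Phi_3$ of range $r$. Let $D(\theta)$ and $D_1(\theta)$ be the Fourier symbols of $L_0$ and $L_1$.

A planar wave has wave vector $\theta N$. On an even surface this is an $M$ point exactly when $\theta=\pi$. Hence (A2) gives $D(\theta)\ge c_0(1+\cos\theta)$ with $c_0>0$. The kernel of $D(\pi)$ is the range of a real $d\times p$ matrix $E$, normalized by $E^{\mathsf T}D_1(\pi)E=1$.

For $\eta\in\mathbb R^p$, let $\hat\eta_j=(-1)^jE\eta$. Let $W_4$ be the quartic energy per layer, and define

$$
Q(\eta)=\min_{w\in\mathbb R^d}\Big[\tfrac12w\cdot D(0)w+w\cdot\Phi_2(\hat\eta,\hat\eta)+W_4(\hat\eta)\Big]. \tag{7}
$$

The minimizer is $w(\eta)=-D(0)^{-1}\Phi_2(\hat\eta,\hat\eta)$. The form $Q$ is the quartic energy of the shuffle when the layer spacings relax and the in-plane lattice is held by the underlying crystal. Our last assumption is that this constrained transformation is of first order.

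**(A3)** $Q(\eta)<0$ for $\eta\ne0$. For $p=1$ we write $Q=-\beta\eta^4/4$.

A *stable state* is a stationary point of (5) whose second variation is nonnegative on finitely supported perturbations. It is *austenitic* if $|y_j|\le y_{\max}$ for all $j$ and $|y_j|\le\delta$ for $j\ge J$. This permits large relaxation in the first $J$ layers.

On an odd surface, a layer means a Ti plane together with its adjacent Me plane. There we also consider perturbations $\psi$ with a $2\times2$ surface cell, which include all the shuffles. The planar part of $\psi$ is expressed in the variables $y$, and the rest in displacements. Let $B[\psi]$ be the bulk harmonic form at $t=0$, evaluated on $\psi$ extended by zero.

**Theorem 2.** *Assume (A1) and (A2). In (a) and (b), let the surface be even and assume (A3).*

*(a) There is $\delta>0$, depending only on the bulk energy and on $N$, with the following property. For every $S$, $J$ and $y_{\max}$, and for Lebesgue-almost every $f$, there is $t_s>0$ such that no stable austenitic state exists for $0\le t<t_s$.*

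*(b) Let the total force on the unrelaxed crystal at $t=0$ be $\varepsilon f$. Suppose the harmonic problem with force $f$ has exactly one bounded solution $Y$. Then $(-1)^jY_j\to Ea$ for some $a\in\mathbb R^p$. If $a\ne0$ and*

$$
0\le\lambda<-2Q(a)/|a|^2, \tag{8}
$$

*there is $\delta'>0$ such that, for $0<|\varepsilon|<\delta'$ and $0\le t\le\lambda\varepsilon^2$, no stable state has $\sup_j|y_j|\le\delta'$.*

*(c) Let the surface be odd. Suppose that at $t=0$ it has an exponentially decaying planar equilibrium whose second variation is at least a positive multiple of $B[\psi]$. Then this equilibrium persists, and is stable against all $2\times2$ perturbations, for all small $t\ge0$ and all small changes of $f$.*

The hypothesis of (c) holds for an unrelaxed equilibrium with sufficiently stiff top layers, since its second variation differs from $B$ only in those layers. Part (a), by contrast, holds for every surface stiffness.

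Parts (a) and (b) rest on a bound for the shuffle that a stable crystal can carry below its surface.

**Lemma.** *Assume (A1)–(A3) on an even surface. Consider a sequence of solutions of the bulk equations on $j\ge r$, stable against perturbations supported there. Suppose that*

$$
\sup_{j\ge0}|y_j|\le m\to0,\qquad 0\le t/m^2\to\bar t<\infty .
$$

*If $j_*\to\infty$ and $(-1)^{j_*}y_{j_*}/m$ converges, then its limit is $E\zeta$ for some $\zeta$ satisfying*

$$
\bar t\,|\zeta|^2+2Q(\zeta)\ge0 . \tag{9}
$$

*Proof.* The matrix $K(\theta)=(2-2\cos\theta)D(\theta+\pi)^{-1}$ is meromorphic and bounded on the real axis. It therefore defines a convolution with an exponentially decaying kernel. Its values at the two special points are

$$
K(\pi)=4D(0)^{-1},\qquad K(0)=Eg^{-1}E^{\mathsf T},
$$

where $g$ is real and positive definite. The form of $K(0)$ follows from $K(0)D(\pi)=0$ and hermiticity. Positivity follows from the Cauchy–Schwarz inequality and $E^{\mathsf T}D(\theta+\pi)E=O(\theta^2)$. The latter holds because this matrix is nonnegative and vanishes at $\theta=0$.

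*Step 1: estimates.* Let $\nabla$ and $\Delta$ be the first and second differences. Write $\tilde O(m^q)$ for a quantity bounded on $j\ge0$ by $C(m^q+me^{-\kappa j})$. The rate $\kappa>0$ may be decreased finitely many times.

Extend $y$ by zero to $j<0$. This introduces only a force $O(m)$ on $|j|\le r$. With $\tilde y_j=(-1)^jy_j$, Eq. (6) gives

$$
\Delta\tilde y=K*\rho+\tilde O(m^4),\qquad \rho_j=(-1)^j\big[tL_1y+\Phi_2+\Phi_3\big]_j . \tag{10}
$$

In particular $\Delta\tilde y=\tilde O(m^2)$. Every bounded sequence $v$ satisfies, for each integer $n\ge1$,

$$
|\nabla v_j|\le\frac2n\sup|v|+\sum_{i=j+1}^{j+n}|\Delta v_i| . \tag{11}
$$

Taking $n\approx m^{-1/2}$ gives $\nabla\tilde y=\tilde O(m^{3/2})$. Now $\Phi_2(y,y)_j$ is a fixed quadratic form in $\tilde y_{j-r},\dots,\tilde y_{j+r}$. Hence $\Delta\Phi_2=\tilde O(m^3)$.

Set $v=(1+\Delta/4)\tilde y$. For any sequence $q$,

$$
(1+\Delta/4)\big[(-1)^jq_j\big]=-\tfrac14(-1)^j\Delta q_j . \tag{12}
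$$

Applying $1+\Delta/4$ to (10) gives $\Delta v=\tilde O(m^3)$. Then (11), with $n\approx1/m$, shows that $\nabla v$ and $\nabla\tilde y$ are $\tilde O(m^2)$.

Equation (6) now implies $D(\pi)\tilde y_j=\tilde O(m^2)$. Applying a fixed left inverse of $E$ to $v_j$ defines $\eta_j$, with $v_j=E\eta_j+\tilde O(m^2)$.

*Step 2: the limiting equation.* Since $\nabla\Phi_2=\tilde O(m^3)$, the convolution in (10) acts on $(-1)^j\Phi_2$ as $K(\pi)$, up to $\tilde O(m^3)$. Using $\tilde y-v=-\Delta\tilde y/4$, we obtain

$$
y_j=(-1)^jv_j+w(\eta_j)+\tilde O(m^3). \tag{13}
$$

Insert (13) into $\rho$ and apply $1+\Delta/4$ to (10) again. The part of $\Phi_2$ quadratic in $v$ contributes $\tilde O(m^4)$, by (12) and Step 1. Up to $\tilde O(m^4)$, the rest of $\rho_j$ is

$$
tD_1(\pi)E\eta+(-1)^j\big[2\Phi_2(\hat\eta,w(\eta))+\Phi_3(\hat\eta,\hat\eta,\hat\eta)\big]_j ,\qquad \eta=\eta_j .
$$

This depends on $j$ only through $\eta_j$, and its increments are $\tilde O(m^4)$. So $K$ acts on it as $K(0)$. By (7), its product with $E^{\mathsf T}$ is $t\eta_j+Q'(\eta_j)$. Therefore

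$$
g\,\Delta\eta=t\eta+Q'(\eta)+\tilde O(m^4).
$$

Put $z_j=m(j-j_*)$. The bound on $\nabla v$ and the condition $j_*\to\infty$ give a subsequence along which $\eta_j/m$ converges locally uniformly on $z\ge0$. The limit $H$ is bounded and Lipschitz, and the limit in the statement is $E\zeta$ with $\zeta=H(0)$. For $z>0$ the exponential errors are smaller than every power of $m$. Thus

$$
gH''=\bar tH+Q'(H). \tag{14}
$$

*Step 3: stability of the limit.* Let $\varphi$ be smooth with compact support in $z>0$. Choose $\xi$ linearly in $\varphi$ with $E^{\mathsf T}\xi=g\varphi$, and put $\omega=w'(H)\varphi$. Use the perturbation

$$
\psi_j=(-1)^j\big(K*\xi(z_\cdot)\big)_j+m\,\omega(z_j).
$$

Its exponentially small tails may be cut off. The sequence $K*\xi$ equals $E\varphi+O(m)$, with first and second differences $O(m)$ and $O(m^2)$. The second variation is

$$
\langle\psi,(L_0+tL_1)\psi\rangle+2\langle\psi,\Phi_2(y,\psi)\rangle+3\langle\psi,\Phi_3(y,y,\psi)\rangle+O(m^2).
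$$

By the definition of $K$, the harmonic part equals

$$
m\int\big[\varphi'\cdot g\varphi'+\bar t|\varphi|^2+\omega\cdot D(0)\omega\big]\,dz+o(m).
$$

Insert (13) in the other two terms. The cubic term with three alternating factors has the form $\sum_j(-1)^jq_j$, where $\Delta q=O(m^3)$ over $O(1/m)$ layers. By (12) it is $O(m^2)$.

The remaining terms of order $m$ do not oscillate. Together with $\omega\cdot D(0)\omega$, they form the second derivative of the bracket in (7) at $(H,w(H))$ in the direction $(\varphi,\omega)$. Since $w(\eta)$ minimizes that bracket, this derivative is $\varphi\cdot Q''(H)\varphi$. Dividing by $m$ and passing to the limit gives

$$
\int\big[\varphi'\cdot g\varphi'+\bar t|\varphi|^2+\varphi\cdot Q''(H)\varphi\big]\,dz\ge0 . \tag{15}
$$

*Step 4: conclusion.* Take $\varphi=\chi H$ with a cutoff $\chi$, a device from the theory of stable solutions of the Lane–Emden equation [16]. By homogeneity, $H\cdot Q'(H)=4Q(H)$ and $H\cdot Q''(H)H=12Q(H)$. Integrating (15) by parts with (14) yields

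$$
-8\int\chi^2Q(H)\,dz\le\int\chi'^2\,H\cdot gH\,dz .
$$

Let $\chi$ rise on $[1,2]$, equal one on $[2,Z]$, and fall on $[Z,2Z]$. The right side stays bounded as $Z\to\infty$, so (A3) gives $\int_2^\infty|H|^4dz<\infty$.

Since $H$ is Lipschitz, $H\to0$. Equation (14) then gives $H''\to0$, and hence $H'\to0$. The conserved quantity

$$
H'\cdot gH'-\bar t|H|^2-2Q(H)
$$

therefore vanishes identically. Letting $z\downarrow0$ proves (9). ∎

*Proof of Theorem 2(a).* Write $\|y\|_i=\sup_{j\ge i}|y_j|$. We claim there is an integer $n_0$ such that every stable state satisfies, for $i\ge J$ and $t\ge0$,

$$
\|y\|_i\le1/n_0\quad\Longrightarrow\quad\|y\|_{i+n_0}\le\max\big(\tfrac12\|y\|_i,\ n_0\sqrt t\,\big). \tag{16}
$$

Otherwise, take a counterexample for each $n_0$, shift $i$ to the origin, and set $m=\|y\|_i$. Then $t/m^2\to0$, and $|y_{j_*}|>m/2$ at some $j_*\to\infty$. The Lemma gives $Q(\zeta)\ge0$ with $\zeta\ne0$, contradicting (A3). This argument uses only the bulk equations, so $n_0$ is independent of $S$, $J$ and $f$.

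Take $\delta\le1/n_0$. Iteration of (16) gives

$$
\|y\|_{J+qn_0}\le\max\big(2^{-q}\delta,\ n_0\sqrt t\,\big),\qquad q=0,1,2,\dots
$$

Suppose stable austenitic states exist along a sequence $t\to0$ with $t\ge0$. A diagonal subsequence converges to an equilibrium at $t=0$. This limit has $\|y\|_J\le\delta$ and belongs to

$$
X=\Big\{y:\ \sum_{j\ge0}e^{2\kappa j}|y_j|^2<\infty\Big\}
$$

for every $\kappa<(\ln2)/n_0$. We show that such an equilibrium exists only for a null set of forces.

By (A2), $\det D(\theta)$ is $(2+2\cos\theta)^p$ times a function that is positive on the real axis. Fix $\kappa$ so small that this second factor has no zeros in $|\operatorname{Im}\theta|\le\kappa$. Then $\det D(\theta\pm i\kappa)$ never vanishes and has winding number of modulus $p$.

Let $G:X\to X$ be the gradient of (5) at $t=0$, without the $f$ term. It is a smooth map. Since $y_j\to0$, its derivative is a block Toeplitz operator plus a compact operator.

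The Gohberg–Krein theorem [17] states that a block Toeplitz operator with continuous invertible symbol is Fredholm, with index equal to minus the winding number of the determinant. So the index here is $\pm p$. The adjoint of the Toeplitz part is the same matrix acting on the dual space, which contains $X$. Its kernel is therefore no smaller, and the index is $-p$.

Now define

$$
\mathcal Z=\{y\in X:\ G(y)_j=0\text{ for }j\ge J+r,\ \ \|y\|_J<2\delta\}.
$$

The derivative of these constraints has index $d(J+r)-p$. It is also surjective when $\delta$ is small. Indeed, $L_0$ is invertible on the whole line with weight $e^{\kappa j}$, because its shifted symbol is invertible. Replacing its rows $j\ge J+r$ by those of $G'(y)$ changes it by $O(\delta)$ in norm, so it remains invertible. Solving on the whole line and restricting to $j\ge0$ gives surjectivity. The required smallness of $\delta$ depends only on the bulk.

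Hence $\mathcal Z$ is a separable smooth manifold of dimension $d(J+r)-p$. The force $f$ must lie in its image under

$$
y\mapsto\big(G(y)_j\big)_{j<J+r}\in\mathbb R^{d(J+r)} .
$$

Since $p\ge1$, this image has measure zero. ∎

*Proof of (b).* The linear version of (10) gives $\Delta\tilde Y_j=O(e^{-\kappa j})$. Since $Y$ is bounded, $\tilde Y_j$ converges. Its limit lies in $\ker D(\pi)$, which defines $a$.

Suppose the second assertion fails. Then there are stable states with $\varepsilon\to0$, $\sup|y|\to0$ and $0\le t\le\lambda\varepsilon^2$. Put $m=\max(\sup|y|,|\varepsilon|)$. Along a subsequence,

$$
\varepsilon/m\to\mu,\qquad t/m^2\to\bar t\le\lambda\mu^2,
$$

and $y/m$ converges at each layer. The limit is a bounded harmonic solution with force $\mu f$, so it equals $\mu Y$.

If $\mu=0$, then eventually $m=\sup|y|$, while $y/m\to0$ at each fixed layer. Thus $|y_{j_*}|\ge m/2$ at some $j_*\to\infty$. Since $\bar t=0$, this contradicts (9) and (A3).

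If $\mu\ne0$, let $j_*\to\infty$ so slowly that $(-1)^{j_*}y_{j_*}/m\to\mu Ea$. Then (9) gives

$$
\bar t\ge-2\mu^2Q(a)/|a|^2>\lambda\mu^2,
$$

again a contradiction. ∎

*Proof of (c).* On an odd surface no planar wave has an $M$ wave vector, so the planar symbol is positive definite. By hypothesis, the planar Hessian is then invertible on $\ell^2$, and hence also with a small exponential weight. The implicit function theorem continues the equilibrium in $t$ and $f$ within that weighted space.

The second variation changes by the change in the bulk form, plus an error bounded by $o(1)\sum_je^{-\kappa j}|\psi_j|^2$. For small $t\ge0$ the soft doublet is stiffened, and the other branches change by a relative amount $O(t)$. So the bulk change is at least $-O(t)B[\psi]$.

Each of the three nonzero in-plane wave vectors of the $2\times2$ cell carries exactly one $M$ point. If two coincided in projection, their difference, the third $M$ point, would be planar. In each sector, (A2) and the discrete Hardy inequality therefore give

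$$
B[\psi]\ge c_1\sum_{j\ge0}\frac{|\psi_j|^2}{(j+1)^2},\qquad c_1>0 .
$$

The error is thus $o(1)B[\psi]$, and the second variation remains nonnegative. ∎

For the symmetric relaxation of (110), write $t=A(T-T_c)$. Part (b) says that the weakly relaxed austenite cannot exist in the interval

$$
0\le T-T_c<\big(1-o(1)\big)\,\frac{\beta\,(\varepsilon a)^2}{2A}. \tag{17}
$$

Here $\varepsilon a$ is the amplitude of the alternating rumpling below the surface, which a harmonic calculation determines. At any fixed $t>0$ for which the harmonic half-crystal is strictly stable, the implicit function theorem provides a stable austenitic state for small $\varepsilon$. That state is therefore lost on cooling. The crystal must then distort beyond the austenitic bounds or lower its surface symmetry. This concerns metastability, and does not conflict with the lower *equilibrium* transformation temperature predicted for thin (110) slabs [2].

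The results have definite limits. Theorem 2 excludes thermal activation and forces of infinite range. Assumptions (A2) and (A3) describe an ideal soft-mode alloy, and we have not verified them for TiNi or TiPd. In TiNi, softening toward the R phase is a competing channel. The bound (17) is one-sided. Finally, the table ranks surfaces by $\sigma$, and we do not claim the same ranking for $t_s$.

In summary, a B2 surface can act linearly on the martensitic shuffle only when $h+k+l$ is even, and the resulting splitting falls at least as fast as $1/|N|$. For second-neighbor forces the optimal orientation is always one of (110), (112), (310) and (114), with an explicit criterion selecting (110). For general finite-range interactions satisfying (A1)–(A3), relaxation of an even surface almost always destroys the austenite before the bulk mode becomes soft. Sufficiently stiff odd surfaces do not. Within this class of alloys, the mechanism suggested for (110) in Ref. [1] is thus proved, and it extends to every even orientation.
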